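\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\fM{\mathfrak{M}}
\def\ep{\varepsilon}
\def\p{\partial}
\let\on=\operatorname

\title[Cartan's theorems without coherence]
{Cartan's theorems without coherence\\ and extension in the quasianalytic setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quasianalytic classes have no partitions of unity, and their local rings need not be Noetherian. We prove that Cartan's Theorems A and B nevertheless hold in every ultradifferentiable class containing the real analytic functions, and that they hold for all sheaves of finite type, coherent or not. This solves the global extension problem for closed quasianalytic subspaces. We also determine the homogeneous ideals modulo which the Borel mapping is onto.
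\end{abstract}

\maketitle

\section{Introduction}

The extension theory of smooth functions begins with Borel's theorem that every formal power series is a Taylor series. Carleman \cite{Carleman} discovered that already this first step fails in quasianalytic Denjoy--Carleman classes other than the real analytic class. Bonet and Meise \cite{BonetMeise} obtained the same conclusion for classes defined by weight functions. Rainer and Schindl \cite{RS} proved it for the classes $\cE^{[\fM]}$ defined by weight matrices, which include both families. Thus infinite jets do not extend in the quasianalytic setting, and one is led to ask what does.

Real analytic functions have an extension theory which needs no cutoff functions. It is contained in Cartan's Theorems A and B \cite{Cartan57}, \cite{Grauert}: a \emph{coherent} sheaf on a real analytic manifold is generated by its global sections and has no higher cohomology. The proofs depend on Oka's coherence theorem, hence on Weierstrass division. Division fails in proper quasianalytic classes \cite{Childress}, and Belotto da Silva and Kiro \cite{BK} have recently shown that the local rings need not even be Noetherian. Accordingly, the closed subspaces of quasianalytic geometry \cite{BM} are defined by ideal sheaves which are merely of \emph{finite type}, that is, locally generated by finitely many sections. Nothing is assumed about the relations between the generators.

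The closest global result that we know is due to Debrouwere and Vindas \cite{DV}. They solved the first Cousin problem on open subsets of $\R^n$ for quasianalytic Denjoy--Carleman classes with sufficiently regular weights. This is Theorem B in degree one for free sheaves.

We shall prove that coherence is superfluous. Let $\cE=\cE^{[\fM]}$ be any class of Roumieu or Beurling type containing the real analytic class $\cO$. Let $X$ be a real analytic manifold, and let $\cF$ be \emph{any} sheaf of $\cE$-modules of finite type on $X$. Then
\begin{enumerate}
\item[(A)] the global sections of $\cF$ generate every stalk of $\cF$,
\item[(B)] $H^q(X,\cF)=0$ for all $q\ge1$;
\end{enumerate}
see Theorem \ref{main}. The number of local generators may be unbounded. As in \cite{RS}, the class need not be stable under composition or differentiation.

It follows that every closed quasianalytic subspace, however singular, is defined by global equations, and that functions and finite order jets on it extend to $X$ without loss of regularity (Corollary \ref{ext}). To our knowledge the theorem is new even for $\cE=\cO$. There it applies, for example, to the structure sheaf of a non-coherent real analytic set. The ideal sheaf of such a set is not of finite type, and Fernando and Ghiloni \cite{FG} showed that it violates (B) in degree one. We find that this is the only degree in which an ideal sheaf can have higher cohomology. On compact manifolds we also obtain a converse of (B); see Theorem \ref{converse}.

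Ideals of finite type may impose infinitely many conditions on the derivatives at a point, and this leads back to the Borel mapping. In a proper quasianalytic class it is onto modulo a homogeneous ideal if and only if the ideal has no real zero apart from the origin. In that case the jets can be prescribed simultaneously on any closed discrete set (Theorem \ref{borel}).

The proof of Theorem \ref{main} has an analytic and an algebraic part. The analytic part says that a germ of class $\cE$ along a compact set is the sum of a global function of class $\cE$ and a real analytic germ. It uses cutoff functions that depend on the frequency, an idea which goes back to Ehrenpreis and H\"ormander; cf.\ \cite{H1}, \cite{H85}. The algebraic part glues systems of generators by a matrix lemma, as Cartan did \cite{Cartan40}. The classical argument, like its extensions beyond coherent sheaves such as \cite{LP}, needs local resolutions in order to express one system by the other. We avoid them by lifting the generators to the hypercohomology of a two-term complex which records only the transition relations between local generators. On small sets this complex factors through a free one, at the price of a slight enlargement, and $2^n$ enlargements suffice in $\R^n$. The use of complexes to compensate for a missing cocycle condition is familiar from the work of Toledo and Tong \cite{TT}.

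\section{Ultradifferentiable classes and sheaves of finite type}

We fix the notation and collect the classical results that will be used.

\subsection{Weight matrices and their classes}

We follow \cite{RS}, except that our functions are real valued. This is no restriction, since a module of finite type over $\cE\otimes\C$ is of finite type over $\cE$.

A \emph{weight sequence} is a log-convex sequence $M=(M_k)$ with $1=M_0\le M_1$ and $\liminf_k (M_k/k!)^{1/k}>0$. A \emph{weight matrix} $\fM$ is a non-empty, pointwise increasing family of weight sequences whose index set is a subset of $\R$. Put
\[
\|f\|^M_{K,\rho}:=\sup_{x\in K,\ \alpha\in\N^n}\frac{|\p^\alpha f(x)|}{\rho^{|\alpha|}M_{|\alpha|}}.
\]
A smooth function belongs to the Roumieu class $\cE^{\{\fM\}}$ if, for each compact subset $K$ of its domain, this quantity is finite for some $M\in\fM$ and some $\rho>0$. It belongs to the Beurling class $\cE^{(\fM)}$ if the quantity is finite for all $K$, $M$, and $\rho$. In the Beurling case we always assume that $(M_k/k!)^{1/k}\to\infty$ for all $M\in\fM$, which means that the class contains the real analytic functions.

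From now on $\cE$ is the sheaf of rings given by one of these classes, and $\cO\subseteq\cE$ is the sheaf of real analytic functions. Log-convexity yields
\begin{equation}\label{alg}
M_jM_k\le M_{j+k}.
\end{equation}
Moreover, given $C_1>0$ and $M\in\fM$, we have
\begin{equation}\label{an}
\sup_k \frac{C_1^k\,k!}{\rho^kM_k}<\infty
\end{equation}
for all large $\rho$, and for all $\rho>0$ in the Beurling case.

Let $f$ be of class $\cE$ and let $\gamma$ be an analytic mapping. By Fa\`a di Bruno's formula, the $k$th derivatives of $f\circ\gamma$ are locally bounded by a multiple of $C^k\sum_{j\le k}(k-j)!\,\rho^jM_j$, where $C$ depends only on $\gamma$. So $f\circ\gamma$ is of class $\cE$, by \eqref{alg} and \eqref{an}. Hence $\cE$ is defined on every real analytic manifold. Manifolds are Hausdorff, second countable, and of pure dimension.

Let $\Lambda_n$ be the space of real formal series $\sum_{\alpha\in\N^n} a_\alpha x^\alpha/\alpha!$ such that $a_\alpha=O(\rho^{|\alpha|}M_{|\alpha|})$ for some (in the Beurling case, for all) $M\in\fM$ and $\rho>0$. The \emph{Borel mapping} $j^\infty_p:\cE_p\to\Lambda_n$ is Taylor expansion at $p\in\R^n$. We call $\fM$ \emph{quasianalytic} if $\sum_k M_{k-1}/M_k=\infty$ for all $M\in\fM$. Then $j^\infty_p$ is injective, by the Denjoy--Carleman theorem.

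\subsection{Sheaves}\label{sheaves}

An $\cE$-module $\cF$ is of \emph{finite type} if each point has a neighborhood on which there is an epimorphism $\cE^p\to\cF$ for some $p$. Quotients of such sheaves are again of finite type. For a closed set $Z$ we write $\cF(Z)$ and $H^q(Z,\cF)$ for the sections and the cohomology of $\cF|_Z$. They are the direct limits of the corresponding groups over the open neighborhoods of $Z$. In particular, $\cE(Z)$ consists of \emph{germs} along $Z$.

Finite families in a module are written as rows, and matrices act on them from the right. Two rows are \emph{equivalent} if their entries generate the same submodule.

Let $\cC=(\cC^{-1}\xrightarrow{d}\cC^0)$ be a complex of $\cE$-modules on a compact set $K$. Its hypercohomology $\HH^0(K,\cC)$ is an $\cE(K)$-module. It is functorial in $\cC$, compatible with restriction, and additive for finite disjoint unions of compact sets. We need two further standard facts; cf.\ \cite[Chapter II]{KS}.
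\begin{enumerate}
\item[(H1)] There is an exact sequence
\[
\cC^{-1}(K)\to\cC^0(K)\to\HH^0(K,\cC)\to H^1(K,\cC^{-1}).
\]
In particular, $\HH^0(\{x\},\cC)=\cC^0_x/d\cC^{-1}_x$.
\item[(H2)] (Mayer--Vietoris) Classes over compact sets $K$ and $K'$ which agree over $K\cap K'$ are the restrictions of some class over $K\cup K'$.
\end{enumerate}

\subsection{The theorems of Cartan, Grauert, and Oka--Weil}\label{classical}

A holomorphic vector bundle on a Stein manifold is generated by its global sections and has no higher cohomology. The open sublevel sets of a strictly plurisubharmonic exhaustion function are Stein, and sections over them are locally uniform limits of global sections. See \cite[Chapters V and VII]{H2}.

Every open set $U\subseteq\R^n$ has a basis of Stein neighborhoods in $\C^n$. Real analytic vector bundles on $U$ are generated by their global sections and have no higher cohomology. Every real analytic manifold is isomorphic to a closed analytic submanifold of some $\R^n$. See \cite{Cartan57} and \cite{Grauert}. In particular,
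\begin{equation}\label{Oacyclic}
H^q(K,\cO)=0\quad\text{for all compact } K\subseteq\R^n \text{ and } q\ge1.
\end{equation}

\section{Extension modulo real analytic functions}

We equip $\R^n$ with the maximum norm and set $|w|_k:=\max_{|\alpha|=k}\sup_{\R^n}|\p^\alpha w|$. The \emph{spectrum} of a bounded function is the support of its Fourier transform. Bernstein's inequality states that $|w|_k\le\lambda^k|w|_0$ if the spectrum of $w$ lies in $[-\lambda,\lambda]^n$.

\subsection{Smoothing operators}

Fix a real valued Schwartz function $\varphi$ whose Fourier transform equals $1$ on $[-2,2]^n$ and is supported in $[-3,3]^n$. For $j\in\N$ and $\lambda=2^j$ we define
\[
\Phi_j(x):=\lambda^n\varphi(\lambda x)\prod_{i=1}^n\Big(\frac{\sin x_i}{x_i}\Big)^{\lambda},
\qquad S_jv:=\Phi_j*v.
\]

\begin{lemma}\label{kernel}
There is a constant $C$ such that the following holds for all $j\in\N$, all bounded measurable $v$, and all $w\in C_c^\infty(\R^n)$.
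\begin{enumerate}
\item $S_j1=1$ and $|S_jv|_0\le C|v|_0$. The function $S_jv$ is entire and has its spectrum in $[-4\lambda,4\lambda]^n$.
\item $|w-S_jw|_0\le C^{k+1}\lambda^{-k}|w|_k$ for all $k\in\N$.
\item For each $\delta>0$ there are $c,\eta>0$, independent of $j$ and $v$, such that
\[
|S_jv(x+iy)|\le Ce^{c\lambda}|v|_0\quad\text{if } |y|\le\eta.
\]
If, in addition, $v(t)=0$ for $|t-x|<\delta$, then $e^{c\lambda}$ may be replaced by $e^{-2c\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Fourier transform of $\Phi_j$ is the convolution of $\hat\varphi(\cdot/\lambda)$ with a probability measure on $[-\lambda,\lambda]^n$. So it equals $1$ on $[-\lambda,\lambda]^n$ and vanishes outside $[-4\lambda,4\lambda]^n$. Furthermore, $\|\Phi_j\|_{L^1}\le\|\varphi\|_{L^1}$.

(2) Let $P$ denote convolution with $(\lambda/3)^n\varphi(\lambda x/3)$. This kernel has its spectrum in $[-\lambda,\lambda]^n$, whence $(1-S_j)P=0$ and
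\[
1-S_j=(1-S_j)(1-P)^k.
\]
The kernel has integral $1$, so the mean value theorem gives $|(1-P)h|_l\le C\lambda^{-1}|h|_{l+1}$ for Schwartz functions $h$. We apply this $k$ times.

(3) We have $S_jv(x+iy)=\int\Phi_j(t+iy)v(x-t)\,dt$. By the Paley--Wiener theorem,
\[
\int\lambda^n|\varphi(\lambda t+i\lambda y)|\,dt\le Ce^{3n\lambda|y|}.
\]
For all $\zeta\in\C$ we have $|\sin\zeta/\zeta|\le e^{|\on{Im}\zeta|}$. There are $c,\eta>0$ such that $|\sin\zeta/\zeta|\le e^{-3c}$ whenever $|\on{Re}\zeta|\ge\delta$ and $|\on{Im}\zeta|\le\eta$. Both estimates follow if we decrease $\eta$ so that $4n\eta\le c$.
\end{proof}

\subsection{Germs along compact sets}

A quasianalytic germ need not extend to $\R^n$. The next result shows that the obstruction is entirely real analytic.

\begin{proposition}\label{soft}
For each compact $K\subseteq\R^n$ and each $g\in\cE(K)$ there exists $F\in\cE(\R^n)$ such that $g-F\in\cO(K)$.
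\end{proposition}

\begin{proof}
Let $K(r)$ be the closed $r$-neighborhood of $K$. Choose $\delta>0$ such that $g$ is defined near $K(8\delta)$, and let $c,\eta$ be as in Lemma \ref{kernel}(3). Let $u$ equal $g$ on $K(8\delta)$ and $0$ elsewhere. Let $\chi$ be smooth, equal to $1$ on $K(2\delta)$, and supported in $K(3\delta)$. We claim that
\begin{equation}\label{F}
F:=S_0u+\sum_{j\ge0}(S_j\chi)\,(S_{j+1}u-S_ju)
\end{equation}
has the required properties. By Lemma \ref{kernel}(3), the $j$th term is $O(e^{-c2^j})$ for $\on{Re}z\notin K(4\delta)$ and $|\on{Im}z|\le\eta/2$. Here we use that the proof of the lemma bounds $S_{j+1}u$ by $Ce^{c2^j}|u|_0$ on this narrower strip. Thus $F$ is analytic outside $K(4\delta)$.

Next we estimate the derivatives of $F$ of a fixed order $k\ge1$ on $K(5\delta)$. By \cite[Theorem 1.4.2]{H1}, there is a smooth function $0\le\psi\le1$, equal to $1$ on $K(7\delta)$ and supported in $K(8\delta)$, such that $|\psi|_l\le(C_1k)^l$ for $l\le k$. The constant $C_1$ is independent of $k$, and we may take $C_1\ge\max\{1/\delta,1/\eta\}$. Set $w:=\psi g$ and $v:=u-w$. Then $v$ vanishes on $K(7\delta)$ and $|v|_0\le|u|_0$. On $K(6\delta)$,
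\[
g-S_ju=(w-S_jw)-S_jv\to0\quad\text{as } j\to\infty.
\]
Put $\theta_0:=S_0\chi$ and $\theta_j:=S_j\chi-S_{j-1}\chi$ for $j\ge1$. Summation by parts turns \eqref{F} into
\begin{equation}\label{Abel}
F=\sum_{j\ge0}\theta_j\,(w-S_jw)+H,\qquad H:=S_0u-\sum_{j\ge0}\theta_j\,S_jv,
\end{equation}
on $K(6\delta)$. The following estimates show that both series converge. The constants $C$ are independent of $j$, $k$, and the weights.

By Lemma \ref{kernel} and Bernstein's inequality,
\[
|\theta_j|_l\le C2^{-j}\,2^{(j+2)l},\qquad |w-S_jw|_{k-l}\le C^{l+1}2^{-jl}|w|_k.
\]
So Leibniz's rule gives $|\theta_j(w-S_jw)|_k\le C^{k+1}2^{-j}|w|_k$. For the same $w$ this holds with any other order in place of $k$, hence the first series in \eqref{Abel} converges in $C^\infty$. By Lemma \ref{kernel}(3), $H$ is holomorphic and bounded by $C|u|_0$ where $\on{Re}z$ is interior to $K(6\delta)$ and $|\on{Im}z|<\eta$. With Cauchy's estimates we obtain
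\begin{equation}\label{Fk}
|\p^\alpha F|\le C^{k+1}|w|_k+C|u|_0\,C_1^k\,k!\quad\text{on } K(5\delta),\quad|\alpha|=k.
\end{equation}

Let $M$ and $\rho$ be such that $A:=\|g\|^M_{K(8\delta),\rho}$ and the supremum $B$ in \eqref{an} are finite. Some pair $(M,\rho)$ qualifies in the Roumieu case, and every pair does in the Beurling case. Using $k^l\le e^kl!$ and \eqref{alg}, we find
\[
|w|_k\le\sum_{l=0}^k\binom kl(C_1k)^lA\rho^{k-l}M_{k-l}\le AB\,(2e\rho)^kM_k.
\]
Together with \eqref{Fk} this shows that $\|F\|^M_{K(5\delta),C\rho}<\infty$, with $C$ independent of $M$ and $\rho$. Therefore $F\in\cE(\R^n)$.

Finally, on $K(\delta)$ we have
\[
g-F=\sum_{j\ge0}\big(S_j(1-\chi)\big)(S_{j+1}u-S_ju).
\]
As in the first paragraph, this series converges uniformly for $\on{Re}z\in K(\delta)$ and $|\on{Im}z|\le\eta/2$. So $g-F$ is analytic near $K$.
\end{proof}

\begin{corollary}\label{free}
Let $K\subseteq\R^n$ be compact.
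\begin{enumerate}
\item $H^q(K,\cE)=0$ for all $q\ge1$.
\item A matrix $P$ over $\cE(K)$ which defines an epimorphism $\cE^m|_K\to\cE^p|_K$ has a right inverse over $\cE(K)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \eqref{Oacyclic}, a section of $\cE/\cO$ over a compact set lifts to $\cE$. By Proposition \ref{soft}, it therefore extends to $\R^n$. So $(\cE/\cO)|_K$ is soft and has no higher cohomology. Now use \eqref{Oacyclic} again.

(2) By the Cauchy--Binet formula, the $p\times p$ minors $\Delta_l$ of $P$ generate the unit ideal in each stalk over $K$. Their Koszul complex is thus a finite exact sequence of free sheaves on $K$. By (1), it remains exact on taking sections, so that $\sum c_l\Delta_l=1$ for some $c_l\in\cE(K)$. Cramer's rule provides matrices $Q_l$ with $PQ_l=\Delta_l\cdot1$, and $\sum c_lQ_l$ is a right inverse.
\end{proof}

\subsection{A matrix lemma}

For matrices $A$ and $B$ of sizes $p\times m$ and $m\times p$ we put
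\[
E(B):=\begin{pmatrix}1&B\\0&1\end{pmatrix},\qquad
E'(A):=\begin{pmatrix}1&0\\-A&1\end{pmatrix},\qquad
T(A,B):=E(B)E'(A).
\]
For rows $s$ and $g$ in any module,
\begin{equation}\label{swap}
s=gA \text{ and } g=sB\quad\Longrightarrow\quad(s,0)\,T(A,B)=(0,g).
\end{equation}
Moreover,
\begin{equation}\label{factor}
T(A_0+A_1,B_0+B_1)=E(B_1)\,T(A_0,B_0)\,E'(A_1).
\end{equation}

\begin{lemma}\label{matrix}
Let $K,K'\subseteq\R^n$ be compact, and let $A$ and $B$ have entries in $\cE(K\cap K')$. There are invertible matrices $R$ over $\cE(K)$ and $R'$ over $\cE(K')$ such that $R=T(A,B)R'$ over $K\cap K'$.
\end{lemma}

\begin{proof}
By Proposition \ref{soft} and \eqref{factor}, we may assume that $A$ and $B$ are analytic. Choose open sets $U\supseteq K$ and $U'\supseteq K'$ such that $A$ and $B$ are defined on $U\cap U'$. Then $T(A,B)$ is the transition matrix of an analytic vector bundle on $U\cup U'$. The homotopy $T(tA,tB)$, $0\le t\le1$, shows that this bundle has a continuous frame.

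Finitely many analytic sections span the fibers over $K\cup K'$. Express the frame by these sections with continuous coefficients, and approximate the coefficients by polynomials. The result is an analytic frame near $K\cup K'$, that is, a pair $(R,R')$ as required.
\end{proof}

\section{Theorems A and B for sheaves of finite type}

We first construct compatible systems of generators over an exhausting sequence of compact sets, and then pass to the limit.

\subsection{The compact case}

Let $\cF$ be an $\cE$-module of finite type on $\R^n$.

\begin{lemma}\label{cover}
There are a locally finite cover of $\R^n$ by bounded open sets $U_i$, rows $g_i\in\cF(U_i)^{p_i}$ which generate $\cF|_{U_i}$, and matrices $A_{ij}$ over $\cE(U_i\cap U_j)$ such that $g_j=g_iA_{ij}$.
\end{lemma}

\begin{proof}
Take a locally finite open cover $(V_a)$ with rows $h_a$ generating $\cF|_{V_a}$, and an open cover $(V'_a)$ with $\overline{V'_a}\subseteq V_a$. For $x\in\R^n$ the set $I(x):=\{a:x\in\overline{V'_a}\}$ is finite. So $x$ has a bounded open neighborhood $N_x$ with the following properties. It lies in some $V'_{a(x)}$, it meets $V'_a$ only if $a\in I(x)$, and the rows $h_a$, $a\in I(x)$, are defined and mutually equivalent over $N_x$.

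Let $(U_i)$ be a locally finite open refinement with $U_i\subseteq N_{x_i}$, and set $g_i:=h_{a(x_i)}$. If $U_i$ meets $U_j$, then $a(x_i)$ and $a(x_j)$ lie in $I(x_i)$. So $A_{ij}$ exists even on $N_{x_i}$.
\end{proof}

The matrices $A_{ij}$ need not satisfy a cocycle condition. For $\ep>0$ let $U_i^\ep$ be the set of points whose distance from $\R^n\setminus U_i$ exceeds $\ep$. For open $U$ let $\cE_U$ denote $\cE|_U$ extended by zero. We define a complex $\cC_\ep$ by
\[
\cC_\ep^{-1}:=\bigoplus_{i,j}(\cE_{U_i^\ep\cap U_j^\ep})^{p_j},\qquad
\cC_\ep^{0}:=\bigoplus_i(\cE_{U_i^\ep})^{p_i},\qquad
de_{ij}:=e_j-e_iA_{ij},
\]
where $e_{ij}$ and $e_i$ are the rows of standard basis sections of the summands. For compact $K$ we set
\[
G_\ep(K):=\HH^0(K,\cC_\ep).
\]
For $0<\ep'\le\ep$, the inclusion $\cC_\ep\subseteq\cC_{\ep'}$ and the assignment $e_i\mapsto g_i$ induce homomorphisms
\begin{equation}\label{maps}
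G_\ep(K)\to G_{\ep'}(K)\to\cF(K).
\end{equation}
We denote an element and its images by the same letter.

By (H1), the module $G_\ep(\{x\})$ is generated by the entries of $e_i$, for any single $i$ with $x\in U_i^\ep$. Let us call a row in $G_\ep(K)$ \emph{generating} if the sets $U_i^\ep$ cover $K$ and its entries generate $G_\ep(\{x\})$ for all $x\in K$. Such a row remains generating in $G_{\ep'}(K)$, and it generates all stalks of $\cF$ over $K$.

The following lemma takes the place of coherence.

\begin{lemma}\label{key}
Let $0<r<\ep$, and let $K\subseteq U_i^\ep$ be a compact set of diameter at most $r$. Every generating row $s$ in $G_\ep(K)$ is equivalent to $e_i$ in $G_{\ep-r}(K)$.
\end{lemma}

\begin{proof}
We may assume that $K\ne\emptyset$. Let $I$ be the finite set of indices $j$ such that $U_j^\ep$ meets $K$. Then $i\in I$, and $K\subseteq U_j^{\ep-r}$ for all $j\in I$. So the summands of $\cC_{\ep-r}|_K$ whose indices all lie in $I$ form a subcomplex $\cP$ of \emph{free} sheaves of finite rank, and
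\[
\cC_\ep|_K\subseteq\cP\subseteq\cC_{\ep-r}|_K.
\]
It suffices to show that $s$ and $e_i$ are equivalent in $\HH^0(K,\cP)$. By (H1) and Corollary \ref{free}(1),
\[
\HH^0(K,\cP)=\cP^0(K)/d\cP^{-1}(K).
\]
In this quotient $e_j=e_iA_{ij}$ for all $j\in I$. Thus $s=e_iA$ there, for some matrix $A$ over $\cE(K)$.

Let $m$ be the length of $s$, and consider the morphism of free sheaves
\[
\cE^m|_K\oplus\cP^{-1}\to\cP^0,\qquad(v,w)\mapsto e_iAv+dw.
\]
For $x\in K$ the entries of $e_i$ are combinations of those of $s$ in $G_\ep(\{x\})$, hence in $\cP^0_x/d\cP^{-1}_x$. Since they generate the latter module, the morphism is onto on stalks. By Corollary \ref{free}(2), it is onto on sections over $K$. So there is a matrix $B$ over $\cE(K)$ with $e_i=e_iAB=sB$ in $\HH^0(K,\cP)$.
\end{proof}

\begin{lemma}\label{step}
Let $K\subseteq L$ be compact, and suppose that the sets $U_i^{2\ep}$ cover $L$. For each generating row $s$ in $G_\ep(K)$ there is a generating row in $G_{\ep/2}(L)$ which is equivalent to $s$ in $G_{\ep/2}(K)$.
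\end{lemma}

\begin{proof}
Let $r:=2^{-n-1}\ep$, and divide $\R^n$ into a grid of closed cubes of side $r$. By the parity of their coordinates the cubes fall into $2^n$ families, each consisting of pairwise disjoint cubes. Let $Q_k$ be the intersection of $L$ with the union of the $k$th family, and put
\[
L_k:=K\cup Q_1\cup\dots\cup Q_k,\qquad \ep_k:=\ep-kr,\qquad 0\le k\le2^n.
\]
Starting with $s_0:=s$, we construct generating rows $s_k$ in $G_{\ep_k}(L_k)$ such that $s_k$ is equivalent to $s_{k-1}$ in $G_{\ep_k}(L_{k-1})$. The last of them is the desired row.

Suppose that $s_{k-1}$ has been found. The set $Q_k$ is a finite disjoint union of compact sets $Q$ of diameter at most $r$, and each of them lies in some $U^\ep_{i(Q)}$. We fill up the rows $e_{i(Q)}$ with zeros to a common length. Together they form a generating row $g$ in $G_{\ep_k}(Q_k)$. Lemma \ref{key}, applied to each $L_{k-1}\cap Q$, yields matrices $A$ and $B$ over $\cE(L_{k-1}\cap Q_k)$ such that
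\[
s_{k-1}=gA\quad\text{and}\quad g=s_{k-1}B\quad\text{in } G_{\ep_k}(L_{k-1}\cap Q_k).
\]
By Lemma \ref{matrix} and \eqref{swap}, there are invertible matrices $R$ over $\cE(L_{k-1})$ and $R'$ over $\cE(Q_k)$ such that $(s_{k-1},0)R$ and $(0,g)R'$ agree in $G_{\ep_k}(L_{k-1}\cap Q_k)$. By (H2), they are the restrictions of a row $s_k$ in $G_{\ep_k}(L_k)$. It has the required properties because $R$ and $R'$ are invertible.
\end{proof}

\begin{proposition}\label{tower}
Let $\cF$ be an $\cE$-module of finite type on $\R^n$, and let $K_\nu:=[-\nu,\nu]^n$ for $\nu\ge1$. There are rows $s_\nu$ in $\cF(K_\nu)$ which generate all stalks over $K_\nu$, and such that $s_\nu$ and $s_{\nu+1}$ are equivalent in $\cF(K_\nu)$.
\end{proposition}

\begin{proof}
Begin with the zero row over $K_0:=\emptyset$. Given a generating row in $G_\ep(K_\nu)$, decrease $\ep$ until the sets $U_i^{2\ep}$ cover $K_{\nu+1}$, and apply Lemma \ref{step}. Then map the resulting rows to $\cF$ by \eqref{maps}.
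\end{proof}

\subsection{The non-compact case}

The lengths of the rows $s_\nu$ tend to infinity, so we have to work with infinite columns. Consider the shells $Z_\nu:=\{\nu-1\le|x|\le\nu\}$, $\nu\ge1$. Let $Z$ be the union of the shells with odd index, and $Z'$ the union of the others. Then $Y:=Z\cap Z'$ is the disjoint union of the sets $Y_\nu:=\{|x|=\nu\}$.

Let $A$ and $B$ be $\N\times\N$ matrices over $\cE(Y)$, and let $b$ be a column over $\cE(Y)$ indexed by $I:=\N\sqcup\N$. We assume that on each $Y_\nu$ only finitely many entries of $A$, $B$, and $b$ are non-zero. We look for columns $u\in\cE(Z)^I$ and $u'\in\cE(Z')^I$ such that
\begin{equation}\label{cousin}
u-T(A,B)\,u'=b\quad\text{over } Y.
\end{equation}
After a reduction to analytic data, the next lemma is close to Bungart's results on bundles with infinite dimensional fibers \cite{Bungart}. We give a direct argument.

\begin{lemma}\label{infinite}
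Equation \eqref{cousin} has a solution. If $b=0$, $x\in Z$, and $J\subseteq I$ is finite, then the germs at $x$ of the columns $(u_i)_{i\in J}$, taken over all solutions, generate $\cE_x^J$. The same holds for $x\in Z'$ and $u'$.
\end{lemma}

\begin{proof}
We apply Proposition \ref{soft} to the compact sets $Y\cap Z_\nu$. This gives decompositions
\[
A=A_0+A_1,\qquad B=B_0+B_1,\qquad E(-B_1)b=b_0+b_1,
\]
where $A_0,B_0,b_0$ have entries in $\cO(Y)$, $A_1$ has entries in $\cE(Z')$, and $B_1,b_1$ have entries in $\cE(Z)$. On each shell only finitely many entries are non-zero, and we take $b_0=b_1=0$ if $b=0$. By \eqref{factor}, the substitution $u=E(B_1)(v+b_1)$, $u'=E'(-A_1)v'$ transforms \eqref{cousin} into $v-T(A_0,B_0)v'=b_0$. For $b=0$ it acts on each shell as an invertible matrix on finitely many coordinates and fixes the others. Since $J$ may be enlarged, it is enough to prove both assertions for analytic $A$, $B$, and $b$.

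Choose $0<\delta_\nu<1/4$ such that these data extend holomorphically to
\[
N_\nu:=\big\{z\in\C^n:\big||\on{Re}z|-\nu\big|<\delta_\nu,\ |\on{Im}z|<\delta_\nu\big\}.
\]
Let $\Omega$ be a Stein neighborhood of $\R^n$ so thin that every $z\in\Omega$ with $||\on{Re}z|-\nu|<\delta_\nu$ lies in $N_\nu$. Put $N:=\Omega\cap\bigcup_\nu N_\nu$. The sets
\[
W:=N\cup\{z\in\Omega:\on{Re}z\in Z\},\qquad W':=N\cup\{z\in\Omega:\on{Re}z\in Z'\}
\]
are open, cover $\Omega$, and intersect in $N$. We solve \eqref{cousin} on $N$ by columns whose entries are holomorphic on $W$ and $W'$, respectively.

Exhaust $\Omega$ by sublevel sets $\Omega_1\Subset\Omega_2\Subset\cdots$ of a strictly plurisubharmonic exhaustion function, with $x\in\Omega_1$. Choose finite sets $J\subseteq J_1\subseteq J_2\subseteq\cdots$ with union $I$ such that, on $N\cap\Omega_k$, the non-zero entries of $T(A,B)-1$ and of $b$ have all their indices in $J_k$. The $J_k\times J_k$ block of $T(A,B)$ defines a holomorphic vector bundle $V_k$ on $\Omega_k$. Let $\Sigma_k$ be the set of holomorphic solutions over $\Omega_k$ whose coordinates outside $J_k$ vanish. It is non-empty because $H^1(\Omega_k,V_k)=0$, and it is an affine space modeled on the sections of $V_k$.

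The difference of an element of $\Sigma_k$ and an element of $\Sigma_{k+1}$ is a section of $V_{k+1}$ over $\Omega_k$. By the approximation theorem in Section \ref{classical}, every element of $\Sigma_k$ is therefore a locally uniform limit of elements of $\Sigma_{k+1}$. Fix $\tau>0$ and compact exhaustions of $W$ and $W'$ whose $k$th members lie in $\Omega_k$; we arrange that the first member contains $x$ whenever the exhausted set does. Starting from any element of $\Sigma_1$, choose successively elements of $\Sigma_{k+1}$ which differ from their predecessors by less than $2^{-k}\tau$ on the $k$th compact sets, in every coordinate. They converge coordinatewise to a holomorphic solution over $\Omega$. Its real part on $\R^n$ solves \eqref{cousin}.

Let $b=0$ and $x\in Z$. As $V_1$ is generated by its sections and $\tau$ is arbitrary, the values $(u_i(x))_{i\in J}$ of the solutions over $\Omega$ form a dense linear subspace of $\C^J$. So they fill $\C^J$. Taking real parts, we find $|J|$ real analytic solutions for which these values are linearly independent. Their germs generate $\cO_x^J$ and thus $\cE_x^J$. The argument for $x\in Z'$ is the same.
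\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $X$ be a real analytic manifold and let $\cF$ be an $\cE$-module of finite type on $X$. Then:
\begin{enumerate}
\item[(A)] $\cF(X)$ generates $\cF_x$ over $\cE_x$ for every $x\in X$.
\item[(B)] $H^q(X,\cF)=0$ for all $q\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Embed $X$ as a closed analytic submanifold of some $\R^n$. Germs of class $\cE$ on $X$ extend locally to $\R^n$, so the direct image of $\cF$ is of finite type on $\R^n$. It has the same cohomology as $\cF$, and the same stalks at the points of $X$. We may thus assume that $X=\R^n$.

Let $f_\nu$ be rows in $\cF(Z_\nu)$ such that $f_\nu$ and $f_{\nu+1}$ are equivalent in $\cF(Y_\nu)$. After filling them up with zeros, they define infinite rows $f$ over $Z$ and $f'$ over $Z'$. There are matrices $A$ and $B$ as in \eqref{cousin} with $f=f'A$ and $f'=fB$ over $Y$. For a solution of \eqref{cousin}, the sums $h:=(f,0)u$ and $h':=(0,f')u'$ are finite on each shell. By \eqref{swap},
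\begin{equation}\label{split}
h\in\cF(Z),\qquad h'\in\cF(Z'),\qquad h-h'=(f,0)\,b\quad\text{over } Y.
\end{equation}

For (A) we take for $f_\nu$ the rows of Proposition \ref{tower}, and $b=0$. Then each pair $(h,h')$ is a global section of $\cF$. By Lemma \ref{infinite}, these sections generate all stalks.

Let us prove (B) for $q=1$. A class in $H^1(\R^n,\cF)=\on{Ext}^1_{\cE}(\cE,\cF)$ is represented by an exact sequence
\[
0\to\cF\to\cG\xrightarrow{\ \pi\ }\cE\to0,
\]
and it vanishes if some global section of $\cG$ is mapped to $1$. The sequence splits locally, so $\cG$ is of finite type. Let $s_\nu$ be the rows which Proposition \ref{tower} provides for $\cG$. By Corollary \ref{free}(2), the row $\pi(s_\nu)$ has a right inverse $v_\nu$ over $\cE(K_\nu)$. Put
\[
t_\nu:=s_\nu v_\nu,\qquad f_\nu:=s_\nu-t_\nu\,\pi(s_\nu).
\]
Then $\pi(t_\nu)=1$, and $f_\nu$ is a row in $\cF(K_\nu)$.

The rows $s_\nu$ and $s_{\nu+1}$ generate the same submodule $P_\nu$ of $\cG(Y_\nu)$. If $\pi(s_\nu v)=0$ for a column $v$, then $s_\nu v=f_\nu v$. Hence $f_\nu$ generates $P_\nu\cap\cF(Y_\nu)$, and for the same reason so does $f_{\nu+1}$. This module contains $t_\nu-t_{\nu+1}$. Let $t\in\cG(Z)$ and $t'\in\cG(Z')$ be given by $t_\nu$ on $Z_\nu$. We have shown that $t-t'=(f,0)b$ for a column $b$ as in \eqref{cousin}. By Lemma \ref{infinite} and \eqref{split}, the sections $t-h$ and $t'-h'$ agree over $Y$. They define a global section of $\cG$ which is mapped to $1$.

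Now let $q\ge2$, and assume (B) in degree $q-1$ for all sheaves of finite type. For closed $D\subseteq\R^n$ the direct image of $\cF|_D$ is a quotient of $\cF$. So $H^{q-1}(D,\cF)=0$. By the Mayer--Vietoris sequence, a class $\xi\in H^q(\R^n,\cF)$ which vanishes on two closed sets therefore vanishes on their union. But $\xi$ vanishes on a closed neighborhood of each point. It follows that $\xi$ vanishes on each shell, hence on the topological sums $Z$ and $Z'$, and finally on $\R^n$.
\end{proof}

\begin{remark}
(1) Let $\cI\subseteq\cE$ be an arbitrary ideal sheaf. An $\cE/\cI$-module of finite type is of finite type over $\cE$. So Theorem \ref{main} holds on every closed ringed subspace of $X$. In particular, the structure sheaf of any closed real analytic subset of $X$ has no higher cohomology.

(2) It is not enough that the stalks be finitely generated. Let $\fM$ be quasianalytic, and let $\cI$ be the kernel of the Borel mapping, i.e., the sheaf of functions on $\R^n$ which are flat at $0$. Then $\cI_0=0$ and $\cI_x=\cE_x$ for $x\ne0$. This sheaf has no non-zero global section. Moreover, $H^1(\R^n,\cI)=\cE_0/\cE(\R^n)$ contains the non-zero class of $1/(1-x_1)$.
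\end{remark}

\section{The extension problem and the Borel mapping}

Throughout this section $X$ is a real analytic manifold.

\subsection{Closed subspaces}

Let $\cI\subseteq\cE$ be an ideal sheaf of finite type. The sections of $\cE/\cI$ are the functions on the closed subspace defined by $\cI$, and the sections of $\cE/\cI^{k+1}$ are the $k$-jets along it. Each power of $\cI$ is of finite type. So Theorem \ref{main} and the long exact cohomology sequence give the following.

\begin{corollary}\label{ext}
An ideal sheaf $\cI\subseteq\cE$ of finite type is generated by global functions, and the mappings
\[
\cE(X)\to(\cE/\cI^{k+1})(X),\qquad k\in\N,
\]
are onto. If $\cR$ is an arbitrary submodule of an $\cE$-module of finite type, then $H^q(X,\cR)=0$ for all $q\ge2$.
\end{corollary}

We also obtain a global division theorem which needs no information on the sheaf of relations.

\begin{corollary}\label{division}
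Let $g_1,\dots,g_p,f,f'\in\cE(X)$. Suppose that the germs of $f$ and $f'$ belong to $(g_1,\dots,g_p)\cE_x$ for every $x\in X$. Then $ff'\in(g_1,\dots,g_p)\cE(X)$.
\end{corollary}

\begin{proof}
Put $g:=(g_1,\dots,g_p)$. Let $\cR\subseteq\cE^p$ be generated by the columns $g_i\mathbf e_j-g_j\mathbf e_i$, where $(\mathbf e_i)$ is the standard basis. If locally $gw=f$ and $gr=0$, then
\[
fr=\sum_{i,j}w_ir_j(g_i\mathbf e_j-g_j\mathbf e_i)
\]
lies in $\cR$. Hence the columns $fu$, where $u$ runs through the local solutions of $gu=f'$, define a global section of $\cE^p/\cR$. Since $H^1(X,\cR)=0$, it lifts to some $v\in\cE(X)^p$, and $gv=ff'$.
\end{proof}

We do not know whether $f$ itself must belong to the global ideal.

\subsection{A converse}

Suppose that $\cE$ is \emph{inverse closed}, i.e., it contains $1/f$ whenever it contains the nowhere vanishing function $f$. See \cite{RS16} for characterizations in terms of the weights. Then the stalks of $\cE$ are local rings, and on compact manifolds (A) and (B) turn out to be the same property. For ideal sheaves of real analytic sets, the implication (3) $\Rightarrow$ (1) below is contained in \cite{FG}.

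\begin{theorem}\label{converse}
Let $X$ be compact, let $\cE$ be inverse closed, and let $\cF$ be an $\cE$-module on $X$ with finitely generated stalks. The following are equivalent:
\begin{enumerate}
\item $\cF$ is generated by its global sections.
\item $H^q(X,\cF)=0$ for all $q\ge1$.
\item $H^1(X,\cF)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then $\cF$ is a directed union of submodules of finite type. Cohomology on a compact space commutes with direct limits, so Theorem \ref{main} implies (2). Clearly, (2) implies (3).

Assume (3), and let $f$ be a section of $\cF$ over an open neighborhood $U$ of $x$. Let $\sigma$ be an analytic function on $X$ which vanishes only at $x$, for instance the squared Euclidean distance from $x$ in some embedding. By the Mayer--Vietoris sequence, $f/\sigma=a-b$ on $U\setminus\{x\}$, with $a\in\cF(X\setminus\{x\})$ and $b\in\cF(U)$. Thus $\sigma a$ and $f+\sigma b$ define a global section. This shows that $\cF(X)\to\cF_x/\sigma\cF_x$ is onto, and Nakayama's lemma yields (1).
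\end{proof}

\subsection{The Borel mapping modulo a homogeneous ideal}

In the usual proof of Borel's theorem the terms of a formal series are multiplied by cutoff functions. Modulo an elliptic polynomial, entire functions can serve the same purpose. Non-real zeros play a related role in Childress' theorem on Weierstrass division \cite{Childress}.

\begin{lemma}\label{elliptic}
Let $g$ be a homogeneous polynomial which is positive on $\R^n\setminus\{0\}$. For each $a\in\Lambda_n$ there is $f\in\cE(\R^n)$ such that $j_0^\infty f-a\in g\,\R[[x]]$.
\end{lemma}

\begin{proof}
The elliptic operator $g(D)$ has a parametrix which is smooth outside the origin \cite[Theorem 7.1.22]{H1}. Cutting it off, we get $g(D)e=\delta_0-\omega$, where the distribution $e$ and the smooth function $\omega$ are supported in $[-1,1]^n$. The function $\phi:=\on{Re}\hat\omega$ on $\R^n$ has its spectrum in $[-1,1]^n$ and satisfies $|x||\phi(x)|\le C_0$. Its Taylor series at $0$ is congruent to $1$ modulo $g$. As $g$ is homogeneous, so is that of $\phi(tx)$ for each $t>0$.

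Let $P_k$ be the homogeneous part of $a$ of degree $k\ge1$, and set $A_k:=\max_{|\alpha|=k}|a_\alpha|$. Then $|P_k(x)|\le A_k(n|x|)^k/k!$. For $M\in\fM$ and $\rho>0$ put
\[
\lambda:=\rho\,\frac{M_k}{M_{k-1}},\qquad f_k(x):=P_k(x)\,\phi(\lambda x/k)^k.
\]
The spectrum of $f_k$ lies in $[-\lambda,\lambda]^n$, and $|f_k|_0\le A_k(C/\lambda)^k$ with $C:=enC_0$. By log-convexity, $\lambda^{l-k}\le\rho^{l-k}M_l/M_k$ for all $l\in\N$. So Bernstein's inequality gives
\begin{equation}\label{block}
\|f_k\|^M_{\R^n,\rho}\le\frac{C^kA_k}{\rho^kM_k}.
\end{equation}

In the Roumieu case we fix $M$ and $\rho$ such that the right-hand side is at most $2^{-k}$ for large $k$. In the Beurling case every pair $(M,\rho)$ has this property. There we let the pair depend on $k$, in such a way that it eventually lies below any given pair. If it decreases slowly enough, the right-hand side of \eqref{block} is still at most $2^{-k}$ for large $k$.

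In both cases $f:=a_0+\sum_{k\ge1}f_k$ belongs to $\cE(\R^n)$, since each single term is analytic. Finally, $j_0^\infty f_k-P_k\in gP_k\,\R[[x]]$, and the sum of these series converges formally to a multiple of $g$.
\end{proof}

\begin{theorem}\label{borel}
Let $\fM$ be a quasianalytic weight matrix such that $\cE\ne\cO$. Let $D\subseteq\R^n$ be closed and discrete, and for each $p\in D$ let $I_p\subseteq\R[x_1,\dots,x_n]$ be a homogeneous ideal. The following are equivalent:
\begin{enumerate}
\item For every family $(a_p)_{p\in D}$ in $\Lambda_n$ there is $f\in\cE(\R^n)$ such that $j_p^\infty f-a_p\in I_p\,\R[[x]]$ for all $p\in D$.
\item None of the ideals $I_p$ has a zero in $\R^n\setminus\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (2). Then $I_p$ contains a homogeneous polynomial $g_p$ which is positive outside the origin, namely a sum of suitable even powers of homogeneous generators. Let $\cI$ be the ideal sheaf generated by $g_p(x-p)$ near each $p\in D$, and by $1$ outside $D$. It is of finite type, and $(\cE/\cI)(\R^n)=\prod_{p\in D}\cE_p/\cI_p$. Lemma \ref{elliptic} provides a suitable germ at each $p\in D$. By Corollary \ref{ext}, there is a global function congruent to all these germs modulo $\cI$. This proves (1).

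Conversely, assume (1), and suppose that $I_p$ vanishes at some $v\in\R^n\setminus\{0\}$. Choose a linear form $\ell$ with $\ell(v)=1$. For $b\in\Lambda_1$ the series $a_p:=b(\ell(x))$ lies in $\Lambda_n$. If $f$ is as in (1), then $t\mapsto f(p+tv)$ is of class $\cE$ and has the Taylor series $b$ at $0$. Thus the Borel mapping onto $\Lambda_1$ is surjective. By the theorem of Rainer and Schindl \cite{RS}, this is impossible for a quasianalytic weight matrix with $\cO\subsetneq\cE$, in the Roumieu as well as in the Beurling case.
\end{proof}

For example, the Borel mapping is always onto modulo any power of $x_1^2+\dots+x_n^2$. For $n=1$ this only concerns finite jets. For $n\ge2$ it prescribes infinitely many independent combinations of derivatives at each point of $D$, with the full growth that the class allows.

\end{document}
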